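\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\DeclareFontEncoding{OT2}{}{}
\DeclareFontSubstitution{OT2}{wncyr}{m}{n}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\krn}{Ker}
\newcommand{\sep}{\mathrm{s}}
\newcommand{\Fp}{\mathbb{F}_{p}}

\begin{document}

\title[The Hasse principle for finite group schemes]{On a theorem of
Gonz\'alez-Avil\'es and Tan concerning the Hasse principle for finite
group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finite commutative group scheme over a global function
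field $K$ and let $v$ be a prime of $K$. Gonz\'alez-Avil\'es and Tan
proved that localization at $v$ has the same kernel on the first flat
cohomology group of $M$ as on its first Galois cohomology group. We
give a short proof which uses only the standard description of $H^{1}$
by torsors and a computation with one minimal polynomial. The same
argument determines all fields that can take the place of $K_{v}$.
\end{abstract}

\maketitle

\section{Statement of the main theorem}

Let $K$ be a global function field and let $p$ be its characteristic.
Fix a separable closure $K^{\sep}$ of $K$, with Galois group $G_{K}$.
For each prime $v$ of $K$, fix a separable closure $K_{v}^{\sep}$ of
the completion $K_{v}$, with Galois group $G_{v}$, and a $K$-embedding
$K^{\sep}\subset K_{v}^{\sep}$.\footnote{In \cite{GT}, $K_{v}^{\sep}$
is called the completion of $K^{\sep}$. As the notation
$\Gal(K_{v}^{\sep}/K_{v})$ requires, this means the union of the
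completions of the finite subextensions of $K^{\sep}/K$, which is a
separable closure of $K_{v}$.} Given a finite commutative $K$-group
scheme $M$ (automatically flat) and a field $F\supset K$, we write
$H^{1}(F,M)$ for flat (fppf) cohomology. We abbreviate
$H^{1}(G_{K},M(K^{\sep}))$ and $H^{1}(G_{v},M(K_{v}^{\sep}))$ to
$H^{1}(G_{K},M)$ and $H^{1}(G_{v},M)$. The classes which are trivial
at every prime form subgroups $\Sha^{1}(K,M)\subset H^{1}(K,M)$ and
$\Sha^{1}(G_{K},M)\subset H^{1}(G_{K},M)$. The second of these is
classical; see \cite{adt}, \S I.9. Gonz\'alez-Avil\'es and Tan
\cite{GT} reduced the first to the second, in the following precise
form.

\begin{theorem}
For every finite commutative $K$-group scheme $M$ and every prime $v$
of $K$, inflation restricts to an isomorphism
$$
\krn\left[H^{1}(G_{K},M)\to H^{1}(G_{v},M)\right]
\overset{\sim}{\longrightarrow}
\krn\left[H^{1}(K,M)\to H^{1}(K_{v},M)\right].
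$$
It also restricts to an isomorphism
$\Sha^{1}(G_{K},M)\simeq\Sha^{1}(K,M)$.
\end{theorem}

We know of two earlier routes to this result. The proof in \cite{GT},
\S 2, embeds $M$ in an abelian variety by a theorem of Raynaud, and
then studies the resulting isogeny on $K^{\sep}$-points and on
$K_{v}^{\sep}$-points. The other route is that of Conrad, Gabber and
Prasad \cite{CGP}, Lemma C.4.1 and Example C.4.3, and it also applies
to groups of positive dimension. One constructs the largest
geometrically reduced closed subscheme of a locally trivial torsor.
Using the separability of the transcendental extension $K_{v}/K$, one
shows that this subscheme is a torsor under the largest smooth
subgroup. See \cite{Z}, Lemma 3.1, for a recent account in a related
setting. See also \cite{FG}, \S 5, where the same subscheme and generic
smoothness are used to pass from a $k((t))$-point of a torsor over a
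field $k$ to a $k^{\sep}$-point.

We take from the second route the idea of looking for a separable
point on a torsor. The simplification is that, for finite $M$, nothing
has to be constructed: \emph{the given $K_{v}$-point is already defined
over a finite separable extension of $K$}. Its coordinates are
algebraic because the torsor is finite. They are separable by the
classical computation which shows that a uniformizer on a curve is a
separating element; see the proof of \cite{Sil}, Proposition II.1.4.
We give that computation in full.

The whole proof is in Section 2. Section 3 applies the argument to
other extensions of $K$, and Section 4 compares it with the earlier
proofs.

\section{Proof of the main theorem}

We use two general facts about $H^{1}$. They hold for every field $F$
and every finite commutative $F$-group scheme $M$.
\begin{enumerate}
\item[(a)] Every class in $H^{1}(F,M)$ is represented by an $M$-torsor
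$X$, which is a finite $F$-scheme. The class vanishes over a field
$E\supset F$ if and only if $X(E)\neq\emptyset$. See \cite{mil80},
\S III.4, especially Theorem 4.3(a) and Corollary 4.7.
\item[(b)] The inflation-restriction sequence
$$
0\to H^{1}(\Gal(F^{\sep}/F),M(F^{\sep}))\to H^{1}(F,M)\to
H^{1}(F^{\sep},M)
$$
is exact and functorial in the pair $F\subset F^{\sep}$. See \cite{S},
p.~422. This is Galois descent: a torsor with an $F^{\sep}$-point $P$
corresponds to the class of the cocycle $\sigma\mapsto\sigma P-P$.
\end{enumerate}
We also write $v\colon K_{v}^{*}\to\mathbb Z$ for the normalized
valuation.

\begin{lemma}\label{l:sep}
If $x\in K_{v}$ is algebraic over $K$, then $x$ is separable over $K$.
\end{lemma}

\begin{proof}
Choose $t\in K$ with $v(t)=1$. Then $t$ is transcendental over $\Fp$,
so $K$ and $x$ are algebraic over $\Fp(t)$. Let $f\in\Fp[t][Y]$ be the
minimal polynomial of $x$ over $\Fp(t)$, with denominators cleared. It
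suffices to show that $f$ is separable.

Suppose not. Then $f$ is a polynomial in $Y^{p}$, so each of its
monomials has the form $c\,t^{i+pj}Y^{pl}=t^{i}(c\,t^{j}Y^{l})^{p}$
with $c\in\Fp$ and $0\leq i<p$. Grouping these according to $i$ gives
$$
f=\sum_{i=0}^{p-1}t^{i}g_{i}^{\,p},\qquad g_{i}\in\Fp[t][Y],\qquad
\deg_{Y}g_{i}<\deg_{Y}f.
$$
If $g_{i}\neq 0$, then $g_{i}(x)\neq 0$ by the minimality of $f$, and
$v(t^{i}g_{i}(x)^{p})\equiv i\pmod p$. Thus $f(x)$ is a nonempty sum of
nonzero terms with distinct valuations. Hence $f(x)\neq 0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
By (b), we have a commutative diagram with exact rows
$$
\xymatrix{
0\ar[r]&H^{1}(G_{K},M)\ar[r]\ar[d]&H^{1}(K,M)\ar[r]\ar[d]
&H^{1}(K^{\sep},M)\\
0\ar[r]&H^{1}(G_{v},M)\ar[r]&H^{1}(K_{v},M).&}
$$
Both inflation maps are injective. In particular, a class in
$H^{1}(G_{K},M)$ is trivial at $v$ if and only if its inflation is. As
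this holds for each $v$, both assertions of the theorem follow once we
show that a class $\xi\in H^{1}(K,M)$ which vanishes over some $K_{v}$
vanishes over $K^{\sep}$.

By (a), $\xi$ is represented by a torsor $X=\spec R$ with
$\dim_{K}R<\infty$, and there is a $K$-algebra homomorphism
$R\to K_{v}$. Its image is a domain of finite dimension over $K$, hence
a finite field extension of $K$. By the lemma this extension is
separable, so it has a $K$-embedding into $K^{\sep}$. Therefore
$X(K^{\sep})\neq\emptyset$, that is, $\xi$ vanishes over $K^{\sep}$.
\end{proof}

\section{Applications}

The proof uses so little about $K_{v}$ that it shows exactly which
fields can replace it. Let $E$ be any field containing $K$, with a
separable closure $E^{\sep}\supset K^{\sep}$. Put
$G_{E}=\Gal(E^{\sep}/E)$ and $E^{p}=\{a^{p}:a\in E\}$.

\begin{proposition}
The following conditions are equivalent.
\begin{enumerate}
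\item[(i)] For every finite commutative $K$-group scheme $M$, inflation
maps the kernel of $H^{1}(G_{K},M)\to H^{1}(G_{E},M(E^{\sep}))$
isomorphically onto the kernel of $H^{1}(K,M)\to H^{1}(E,M)$.
\item[(ii)] $K\not\subset E^{p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii) and choose $t\in K\setminus E^{p}$. Since finite fields are
perfect, $t$ is transcendental over $\Fp$. Since $t^{p}\in E^{p}$ and
$t\notin E^{p}$, the element $t$ has degree $p$ over $E^{p}$. Hence
$\sum_{i=0}^{p-1}t^{i}a_{i}^{p}\neq 0$ whenever the $a_{i}\in E$ are
not all zero. The valuation served in Section 2 only to establish these
two properties of $t$. So that Section applies with $E$ in place of
$K_{v}$ and gives (i).

Conversely, apply (i) to $M=\mu_{p}$. The group $\mu_{p}(K^{\sep})$ is
trivial, so $H^{1}(K,\mu_{p})\to H^{1}(E,\mu_{p})$ is injective. By the
Kummer sequence, this is the map $K^{*}/K^{*p}\to E^{*}/E^{*p}$. Its
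source is nontrivial because $K$ is imperfect, and (ii) follows.
\end{proof}

\begin{remark}
Facts (a) and (b) remain true for noncommutative finite group schemes,
with $H^{1}$ a pointed set and inflation still injective. Section 2
therefore proves the theorem for these as well, with bijections of
pointed sets in place of isomorphisms.
\end{remark}

\section{Concluding remarks}

The proof in \cite{GT} also uses (b), and it contains forms of both
elementary steps above. The equality
$\overline{K}\cap K_{v}^{\sep}=K^{\sep}$ occurs in the proof of its
Lemma 2.1. The algebraicity of the points of a finite scheme occurs in
the proof of its Lemma 2.2, where it is applied to $M$. Applying it
instead to a torsor under $M$ removes Raynaud's theorem, the two
abelian varieties, the comparison of their flat and \'etale cohomology,
and the study of the cokernel of the isogeny.

The method of \cite{CGP} also starts from torsors, and it needs Galois
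descent to reach a statement about $H^{1}(G_{K},M)$. Compared with that
method, Section 2 dispenses with the largest geometrically reduced
subscheme, its compatibility with products and separable base change,
and the change of structure group. Nor does it use generic smoothness,
as \cite{FG} does, or the separability of the full extension $K_{v}/K$,
which is usually deduced from excellence. Those tools are suited to
groups of positive dimension, where a local point of a torsor may have
transcendental coordinates. For finite group schemes,
Lemma \ref{l:sep} replaces all of them.

\begin{thebibliography}{9}

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., New Mathematical Monographs
\textbf{26}, Cambridge University Press, 2015.

\bibitem{FG} M.~Florence and P.~Gille, \emph{Residues on affine
Grassmannians}, arXiv:1910.14509.

\bibitem{GT} C.~D.~Gonz\'alez-Avil\'es and K.-S.~Tan, \emph{On the
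Hasse principle for finite group schemes over global function fields},
Math. Res. Lett. \textbf{19} (2012), 453--460; arXiv:1109.2093.

\bibitem{mil80} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton
Mathematical Series \textbf{33}, Princeton University Press, 1980.

\bibitem{adt} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem{S} S.~S.~Shatz, \emph{Cohomology of artinian group schemes
over local fields}, Ann. of Math. (2) \textbf{79} (1964), 411--449.

\bibitem{Sil} J.~H.~Silverman, \emph{The arithmetic of elliptic
curves}, 2nd ed., Graduate Texts in Mathematics \textbf{106}, Springer,
2009.

\bibitem{Z} Z.~Zhang, \emph{On Tate--Shafarevich groups of
one-dimensional families of semi-abelian varieties over global function
fields}, arXiv:2612.35366.

\end{thebibliography}

\end{document}
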